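\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbf R}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The modulation invariant bilinear $T(1)$ theorem]{A short proof of the modulation invariant bilinear $T(1)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $T(1)$ theorem of B\'enyi, Demeter, Nahmod, Thiele, Torres and Villarroya. It yields the whole Lacey--Thiele range of exponents for every H\"older exponent of the kernel.
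\end{abstract}

\maketitle

\section{Introduction}

The $T(1)$ theorem of David and Journ\'e \cite{DJ} reduces the $L^2$ boundedness of a singular integral operator to its behavior on a few test functions. In Stein's formulation \cite{St}, it is enough to bound the operator and its transpose on bump functions.

The bilinear Hilbert transform lies outside this theory, because it has a modulation symmetry. Lacey and Thiele \cite{LT1,LT2} used time-frequency analysis to prove that it maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $p_1,p_2>1$ and $0<1/p=1/p_1+1/p_2<3/2$. Their result was extended to more general multipliers in \cite{GN,MTT}. For the kernel $1/t$, Alves and Grafakos \cite{AG} have recently reached all $p>1/2$; we shall not consider $p\le 2/3$.

B\'enyi, Demeter, Nahmod, Thiele, Torres and Villarroya \cite{BDNTTV} joined the two subjects. They proved a $T(1)$ theorem for modulation invariant forms whose kernel $K(x,t)$ depends on both variables and is only H\"older continuous, of some order $\delta$. Their range of exponents shrinks when $\delta<1/2$, and they left open whether it is optimal. The closest later work that we know is that of Becker and Durcik \cite{BD}. They bound shifted bilinear Hilbert transforms with a polylogarithmic loss in the shift, and deduce estimates for H\"older kernels that do not depend on $x$, provided that $\delta>1/p-1$.

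The purpose of this paper is to give a much shorter proof of the theorem of \cite{BDNTTV}. The proof also removes the dependence of the range on $\delta$. It does not use the linear $T(1)$ theorem, the distributions $T_j(1,1)$, an expansion in wave packets, or an algorithm for selecting trees. Besides textbook real analysis, the only result we quote is the bilinear Marcinkiewicz interpolation theorem.

Two observations account for the simplification. First, the form splits into pieces of which we need to know only a pointwise bound and the Fourier support. The pointwise bound lets us measure one of the three functions in $L^1$, and this is the source of the larger range. Second, it suffices to sort rectangles in the phase plane by the size of a single local average. In each of the resulting collections, a count shows that few rectangles have more than one frequency above them. All other rectangles are handled by one Bessel inequality.

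Much of the framework is borrowed. From \cite{BDNTTV} we take the passage to a distribution on a plane, the decomposition away from three singular directions, and the use of rectangles of large area with well separated scales. Splitting off a paraproduct and summing the remainder by complexity follows the linear theory \cite{BCR,Fi,H}, and logarithmic losses are summed against the H\"older decay in \cite{BD}. The ordering of rectangles and the sorting by size go back to \cite{Fe,LT1}. The $TT^*$ argument is adapted from \cite{LT3}; see also \cite{BL}. Grids of tripled intervals appear in \cite{LN}, the exceptional set is that of \cite{MTT}, and estimates of the shape \eqref{modelest} were proved for the bilinear Hilbert transform in \cite{BG}.

\section{The main theorem, an application, and an outline of the proof}

\subsection{Statement of the theorem}

Fix $\beta\in\R^3$ with distinct entries and a unit vector $\gamma$ orthogonal to $\beta$ and to $(1,1,1)$. No entry of $\gamma$ vanishes. We write $M_\xi f(x)=e^{2\pi i\xi x}f(x)$.

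\begin{definition}
A function $K$ on $\R\times(\R\setminus\{0\})$ is a Calder\'on--Zygmund kernel with parameter $\delta\in(0,1]$ if
\[
|K(x,t)|\le C_K|t|^{-1},\qquad |K(x,t)-K(x',t')|\le C_K\|(x,t)-(x',t')\|^\delta|t|^{-1-\delta},
\]
the latter for $\|(x,t)-(x',t')\|\le|t|/2$. A continuous trilinear form $\Lambda$ on $\cS(\R)^3$ is associated with $K$ if
\begin{equation}\label{kernelrep}
\Lambda(f_1,f_2,f_3)=\int_{\R^2}\prod_{j=1}^3f_j(x+\beta_jt)\,K(x,t)\,dx\,dt
\end{equation}
whenever the three supports have no common point. It has modulation symmetry if
\[
\Lambda(M_{\gamma_1\xi}f_1,M_{\gamma_2\xi}f_2,M_{\gamma_3\xi}f_3)=\Lambda(f_1,f_2,f_3)
\]
for all $\xi\in\R$ and all Schwartz functions $f_j$.
\end{definition}

The dual operators $T_j$ are defined by pairing $T_j((f_i)_{i\ne j})$ with $f_j$ to obtain $\Lambda(f_1,f_2,f_3)$. A \emph{bump of order $N$} on an interval $I$ is a smooth function $\phi$ supported in $I$ with $|\phi^{(l)}|\le|I|^{-1/2-l}$ for $0\le l\le N$.

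\begin{theorem}[Main theorem]\label{main}
Let $\Lambda$ be associated with a Calder\'on--Zygmund kernel and have modulation symmetry. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $N$, all intervals $I$, all bumps $\phi,\phi'$ of order $N$ on $I$ and all $f\in\cS(\R)$,
\begin{equation}\label{testing}
|\Lambda(\phi,\phi',f)|+|\Lambda(\phi,f,\phi')|+|\Lambda(f,\phi,\phi')|\lesssim|I|^{-1/2}\|f\|_2 .
\end{equation}
\item[(ii)] $|\Lambda(f_1,f_2,f_3)|\lesssim\prod_j\|f_j\|_{p_j}$ whenever $2\le p_j\le\infty$ and $\sum_j1/p_j=1$.
\end{enumerate}
Suppose that these conditions hold, and let
\begin{equation}\label{range}
\alpha_1+\alpha_2+\alpha_3=1,\qquad -\tfrac12<\alpha_1,\alpha_2,\alpha_3<1 .
\end{equation}
If no $\alpha_j$ is negative, then $|\Lambda(f_1,f_2,f_3)|\lesssim\prod_j\|f_j\|_{1/\alpha_j}$. For every index $j$ such that the other two entries of $\alpha$ are positive, and in particular if $\alpha_j\le0$,
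\begin{equation}\label{dualbound}
\|T_j((f_i)_{i\ne j})\|_{1/(1-\alpha_j)}\lesssim\prod_{i\ne j}\|f_i\|_{1/\alpha_i}.
\end{equation}
\end{theorem}

The main theorem of \cite{BDNTTV} is this statement in the range
\[
\max(-\delta,-1/2)<\alpha_j<\min(1/2+\delta,1),
\]
which is strictly smaller than \eqref{range} when $\delta<1/2$.

The implication from (ii) to (i) is the case of the exponents $4,4,2$. From Section \ref{sec:testing} on we assume (i). By decreasing $\delta$ we may also assume $\delta<1$.

\subsection{An application}

The following consequence shows that the condition $\delta>1/p-1$, whose necessity is left open in \cite[Section 1.3]{BD}, can be dropped.

\begin{corollary}
Let $K(t)$ be an odd Calder\'on--Zygmund kernel with any parameter $\delta>0$. Then $\mathrm{p.v.}\int f_1(x-t)f_2(x+t)K(t)\,dt$ defines a bounded operator from $L^{p_1}\times L^{p_2}$ to $L^p$ for $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2<3/2$.
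\end{corollary}

\begin{proof}
The corresponding form has modulation symmetry, with $\beta=(-1,1,0)$. For bumps of order one on $I$, the function $T_j(\phi,\phi')$ is supported in a fixed dilate of $I$. It is $O(|I|^{-1})$ because $K$ is odd. This gives \eqref{testing}.
\end{proof}

\subsection{Plan of the proof and notation}

Section \ref{sec:testing} turns \eqref{testing} into two estimates for the Littlewood--Paley pieces of the kernel. In Section \ref{sec:decomp} we write $\Lambda$ as a series of model sums, state the estimate for these sums, and deduce Theorem \ref{main}. The model estimate is proved in Section \ref{sec:model}.

Implicit constants may depend on $\beta$, $\delta$, $C_K$, the data in (i), the exponents, and fixed auxiliary functions. They never depend on the parameter $A$ introduced below. For an interval $I$ with center $c(I)$, let $aI$ be its concentric dilate, and put
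\[
\chi_I(x)=\Big(1+\frac{|x-c(I)|}{|I|}\Big)^{-1},\qquad
\|g\|_{I,p}=\Big(\frac1{|I|}\int|g|^p\chi_I^6\Big)^{1/p}\quad(p=1,2).
\]
Then $\|g\|_{I,1}\lesssim\|g\|_{I,2}$ and
\begin{equation}\label{peetre}
\chi_I(x+z)^{\pm1}\le(1+|z|/|I|)\,\chi_I(x)^{\pm1}.
\end{equation}
Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. By \eqref{peetre},
\begin{equation}\label{maxbound}
\frac1{|I|}\int|g|\chi_I^2\lesssim\chi_I(x)^{-2}\,\mathcal Mg(x)\qquad\text{for every }x\in\R.
\end{equation}

\section{Consequences of the restricted boundedness conditions}\label{sec:testing}

Parametrize the plane $V=\gamma^\perp$ by $y=(x+\beta_jt)_{j=1}^3$, with measure $dy=dx\,dt$, and regard $K$ as a function on $V$. Any two of $y_1,y_2,y_3$ are linear coordinates on $V$. So is each pair $(y_j,t)$, and $dy=dy_j\,dt$. For a function $\psi$ on $V$ we write $\psi_k(y)=2^{-2k}\psi(2^{-k}y)$.

\begin{lemma}\label{distribution}
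There is $\cK\in\cS'(V)$, equal to $K$ on $\{t\ne0\}$, such that
\[
\Lambda(f_1,f_2,f_3)=\langle\cK,(f_1\otimes f_2\otimes f_3)|_V\rangle.
\]
If $F\in C^\infty(V)$ is supported in a ball of radius $r$ and its derivatives of order $l\le N+3$ are bounded by $r^{-l}$, then
\begin{equation}\label{weak}
|\langle\cK,F\rangle|\lesssim r.
\end{equation}
\end{lemma}

\begin{proof}
By the Schwartz kernel theorem, $\Lambda$ is a tempered distribution on $\R^3$. Differentiating the modulation symmetry at $\xi=0$ gives $(\gamma\cdot y)\Lambda=0$. A Schwartz function that vanishes on $V$ is $\gamma\cdot y$ times a Schwartz function, so $\Lambda$ annihilates it. This defines $\cK$.

Let $z$ be the center of the ball, and let $\eta_j$ be a smooth cutoff at scale $r$, equal to one on $[z_j-r,z_j+r]$ and supported in the double of that interval. Fourier inversion in the coordinates $(y_1,y_2)$ gives
\[
\langle\cK,F\rangle=\int_{\R^2}\widehat F(\xi)\,\Lambda(M_{\xi_1}\eta_1,M_{\xi_2}\eta_2,\eta_3)\,d\xi,
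\qquad|\widehat F(\xi)|\lesssim r^2(1+r|\xi|)^{-N-3}.
\]
Fix a large constant $C$. If $|t(z)|\le Cr$, the three cutoffs are supported in a common interval of length $O(r)$. Then \eqref{testing} bounds the value of $\Lambda$ by $O(r(1+r|\xi|)^N)$, and \eqref{weak} follows. If $|t(z)|>Cr$, the cutoffs have disjoint supports, and \eqref{kernelrep} gives $\langle\cK,F\rangle=\int KF=O(r)$. This case and a partition of unity also show that $\cK=K$ on $\{t\neq0\}$.
\end{proof}

\begin{lemma}\label{pieces}
Let $\psi\in C^\infty(V)$ have mean zero and be supported in the unit ball. Then $G_k=\psi_k*\cK$ satisfies
\begin{equation}\label{Gbound}
|G_k(y)|\lesssim2^{-k}(1+2^{-k}|t|)^{-1-\delta}.
\end{equation}
Fix $j$, and let $b_k(y_j)$ be the integral of $G_k$ in $t$ with $y_j$ held fixed. For every interval $J$,
\begin{equation}\label{carleson}
\sum_{2^k\le|J|}\int_J|b_k|^2\lesssim|J|.
\end{equation}
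\end{lemma}

\begin{proof}
For $|t|\le C2^k$, the bound \eqref{Gbound} follows from \eqref{weak}. For $|t|>C2^k$, it follows from the regularity of $K$ and the mean zero of $\psi$.

To prove \eqref{carleson}, take $j=3$. Let $\eta$ be a smooth cutoff at scale $|J|$, equal to one on $CJ$ with $C$ large. Split $\cK=\cK'+\cK''$, where $\cK'=\eta(y_1)\eta(y_2)\cK$.

By \eqref{testing}, $h=T_3(\eta,\eta)$ satisfies $\|h\|_2^2\lesssim|J|$. The contribution of $\cK'$ to $b_k$ is $h*2^{-k}\Psi(2^{-k}\cdot)$, where $\Psi(y_3)=\int\psi\,dt$ is smooth, compactly supported and of mean zero. By Plancherel's theorem, the squared $L^2$ norms of these contributions sum to $O(|J|)$.

On the strip $y_3\in5J$, the distribution $\cK''$ is the function $(1-\eta(y_1)\eta(y_2))K$, and it vanishes unless $|t|$ exceeds a large multiple of $|J|$. For $y_3\in J$ and $2^k\le|J|$, its oscillation on the ball of radius $2^k$ about $y$ is therefore $O(2^{k\delta}(|J|+|t|)^{-1-\delta})$. The same bound holds for $\psi_k*\cK''(y)$. Thus $\cK''$ contributes $O((2^k/|J|)^\delta)$ to $b_k$ on $J$, which is square summable in $k$.
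\end{proof}

\section{Decomposition of $\Lambda$ into model sums}\label{sec:decomp}

\subsection{Model families}

Define the \emph{symbol} of $H\in L^1(V)$ by
\[
\widetilde H(u)=\int_VH(y)\,e^{2\pi i\sum_j\gamma_ju_jy_j}\,dy,\qquad u\in\R^3.
\]
It depends only on the differences $u_i-u_j$, any two of which are coordinates on the dual plane of $V$. If $\widehat f_1,\widehat f_2,\widehat f_3$ are integrable, then
\begin{equation}\label{fourier}
\int_VH(y)\prod_jf_j(y_j)\,dy=\int_{\R^3}\widetilde H(u)\prod_j|\gamma_j|\widehat f_j(\gamma_ju_j)\,du.
\end{equation}

\begin{definition}
Let $A\ge4$ be a power of $4$. A \emph{model family of order $A$} consists of functions $H_I$ on $V$ and numbers $0\le a_I\le1$, indexed by the dyadic intervals, such that
\begin{gather}
|H_I(y)|\le a_I|I|^{-1}\prod_j\chi_I(y_j)^6,\label{Hsize}\\
\widetilde H_I(u)=0\quad\text{if }\ \max_{i\ne j}|u_i-u_j|>A/(4|I|),\label{Hupper}
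\end{gather}
and one of the following holds for the whole family:
\begin{enumerate}
\item[(C)] $\widetilde H_I(u)=0$ if $\min_{i\ne j}|u_i-u_j|\le6/|I|$;
\item[(P)] $\widetilde H_I(u)=0$ if $\max_{i\ne j}|u_i-u_j|\le6/|I|$, and $\sum_{I\subset J}a_I^2|I|\le|J|$ for all dyadic $J$.
\end{enumerate}
We write $\Lambda_I(f_1,f_2,f_3)=\int_VH_I(y)\prod_jf_j(y_j)\,dy$.
\end{definition}

The letters stand for cancellative and paraproduct. The definition is symmetric in the three indices. By \eqref{Hsize} and the Cauchy--Schwarz inequality on the lines where $y_1$ is constant,
\begin{equation}\label{single}
|\Lambda_I(g_1,g_2,g_3)|\lesssim a_I|I|\,\|g_1\|_{I,1}\|g_2\|_{I,2}\|g_3\|_{I,2}.
\end{equation}

\begin{proposition}\label{decomposition}
There are constants $C,n_1$ and model families $(H_I^{j,n})_I$ of order $4^{n+n_1}$, for $1\le j\le 3$ and $n\ge0$, such that
\begin{equation}\label{series}
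\Lambda(f_1,f_2,f_3)=C\sum_{j=1}^3\sum_{n\ge0}2^{-n\delta}\sum_I\Lambda_I^{j,n}(f_1,f_2,f_3)
\end{equation}
for all Schwartz functions for which the series converges absolutely.
\end{proposition}

\begin{proof}
Let $\Theta\in\cS(V)$ have a compactly supported Fourier transform that equals one near the origin. Then $\Theta_k*\cK\to\cK$ in $\cS'(V)$ as $k\to-\infty$. On the other hand, \eqref{weak} and a partition of unity give $\|\Theta_k*\cK\|_\infty\lesssim2^{-k}$.

Let $\psi$ be the Laplacian of a smooth function of integral one and very small support. Then $\widehat\psi$ has no zeros on the support of $\widehat\Theta_0-\widehat\Theta_1$. At a nonzero frequency at most one of the differences $u_i-u_j$ vanishes. A partition of unity in frequency therefore gives
\[
\Theta_0-\Theta_1=(\rho^1+\rho^2+\rho^3)*\psi,
\]
where $\rho^j\in\cS(V)$ has its symbol supported where $|u_i-u_j|\approx1$ for both $i\ne j$. By telescoping,
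\[
\cK=\lim_{\kappa\to\infty}\sum_{|k|\le\kappa}\sum_{j=1}^3\rho^j_k*G_k\qquad\text{in }\cS'(V).
\]

We decompose the term with $j=3$ and $k=0$; the others are treated by permuting the indices and rescaling. Use the coordinates $(s,t)$ with $s=y_3$. The frequency dual to $t$ is then $\gamma_1(\beta_1-\beta_3)(u_1-u_2)$, a nonzero multiple of $u_1-u_2$. Put
\[
D_0(s,t)=b_0(s)1_{[0,1]}(t),\qquad\Gamma=G_0-D_0.
\]
Then $|\Gamma|\lesssim(1+|t|)^{-1-\delta}$ and $\int\Gamma(s,t)\,dt=0$ for every $s$.

Let $\Gamma_0=0$ and $\Gamma_n=\Gamma1_{|t|\le2^n}$ for $n\ge1$. Take $\phi\in\cS(\R)$ with $\widehat\phi=1$ on $[-1,1]$, and set $\phi_n=2^{-n}\phi(2^{-n}\cdot)$. With $*_t$ denoting convolution in $t$, define
\[
D_n=(\Gamma_n-\phi_n*_t\Gamma_n)-(\Gamma_{n-1}-\phi_{n-1}*_t\Gamma_{n-1}),\qquad n\ge1.
\]
Then $G_0=\sum_{n\ge0}D_n$ uniformly. For $n\ge1$, the Fourier transform of $D_n$ in $t$ vanishes on $[-2^{-n},2^{-n}]$, and we claim that
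\begin{equation}\label{Dbound}
|D_n(s,t)|\lesssim2^{-n(1+\delta)}(1+2^{-n}|t|)^{-12}.
\end{equation}
The difference $\Gamma_n-\Gamma_{n-1}$ clearly obeys this bound. So does
\[
\phi_n*_t\Gamma_n(s,t)=\phi_n(t)\int\Gamma_n(s,t')\,dt'+\int\big(\phi_n(t-t')-\phi_n(t)\big)\Gamma_n(s,t')\,dt',
\]
because $|\int\Gamma_n\,dt'|\le\int_{|t'|>2^n}|\Gamma|\,dt'\lesssim2^{-n\delta}$ and, since $\delta<1$, $\int2^{-n}|t'||\Gamma_n|\,dt'\lesssim2^{-n\delta}$. This proves \eqref{Dbound}.

For dyadic $I$ of length $2^{n+n_0}$, where $n_0$ is a large constant, set
\[
H_I^{3,n}=C^{-1}2^{n\delta}\,\rho^3*\big(1_I(s)D_n\big).
\]
Its symbol is supported where $|u_1-u_3|\approx|u_2-u_3|\approx1$. If $n\ge1$, then also $|u_1-u_2|\gtrsim2^{-n}$ on the support, since multiplication by $1_I(s)$ does not affect the frequency in $t$. Choosing first $n_0$ and then $n_1$ large, we obtain \eqref{Hupper}, condition (C) for $n\ge1$, and the support condition in (P) for $n=0$.

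If $C$ is large, \eqref{Dbound} gives \eqref{Hsize} with $a_I=1$ for $n\ge1$. For $n=0$, \eqref{Hsize} holds with $a_I$ a small multiple of $|I|^{-1}\int_I|b_0|$. For general $k$ the intervals have length $2^{k+n+n_0}$, and $b_k$ replaces $b_0$. Hence every dyadic interval occurs once for each pair $(j,n)$, and the summation condition in (P) follows from \eqref{carleson}. Summing over $I$ and $n$ for fixed $k$, and then over $j$ and $k$, gives \eqref{series}.
\end{proof}

\subsection{Reduction to an estimate for the model sums}

Let $X(E)$ be the set of measurable functions with $|f|\le1_E$. A subset $E'\subset E$ is \emph{major} if $|E'|\ge|E|/2$.

\begin{theorem}\label{model}
Let $0<|E_1|\le|E_2|\le|E_3|<\infty$. There is a major subset $E_3'\subset E_3$, depending only on these sets, such that for every model family of order $A$ and all $f_1\in X(E_1)$, $f_2\in X(E_2)$, $f_3\in X(E_3')$,
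\begin{equation}\label{modelest}
\sum_I|\Lambda_I(f_1,f_2,f_3)|\lesssim(\log A)\,|E_1||E_2|^{1/2}|E_3|^{-1/2}\log\frac{2|E_3|}{|E_1|}.
\end{equation}
\end{theorem}

We combine this with the bilinear Marcinkiewicz theorem \cite{GK,GLLZ}, in the following form. \emph{Let $T$ be a bilinear operator from pairs of integrable simple functions to measurable functions. Suppose that
\begin{equation}\label{rwt}
\|T(1_{E_1},1_{E_2})\|_{L^{1/(\alpha_1+\alpha_2),\infty}}\lesssim_\alpha|E_1|^{\alpha_1}|E_2|^{\alpha_2}
\end{equation}
for all sets of finite measure and all $(\alpha_1,\alpha_2)$ in an open subset of $(0,1)^2$. Then $T$ is bounded from $L^{1/\alpha_1}\times L^{1/\alpha_2}$ to $L^{1/(\alpha_1+\alpha_2)}$ for all $(\alpha_1,\alpha_2)$ in that set.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda^*$ be the series \eqref{series} with every term replaced by its absolute value, and let $\alpha$ satisfy \eqref{range}. We have
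\[
|E_1||E_2|^{1/2}|E_3|^{-1/2}=\Big(\frac{|E_1|}{|E_2|}\Big)^{1-\alpha_1}\Big(\frac{|E_2|}{|E_3|}\Big)^{1/2+\alpha_3}\prod_j|E_j|^{\alpha_j}.
\]
Both ratios carry positive exponents, so they absorb the last logarithm in \eqref{modelest}. Moreover $\sum_n(n+n_1)2^{-n\delta}<\infty$. By symmetry, for any three sets of finite positive measure,
\begin{equation}\label{restricted}
\Lambda^*(f_1,f_2,f_3)\lesssim\prod_j|E_j|^{\alpha_j}
\end{equation}
for $f_j\in X(E_j)$, provided that the function belonging to a largest set vanishes outside a certain major subset of it.

We may repeat this estimate with the largest set replaced by what remains of it. If the exponent of that set is positive, the bound decreases by a fixed factor. For $\alpha=(\frac13,\frac13,\frac13)$ we repeat indefinitely and obtain \eqref{restricted} for all $f_j\in X(E_j)$. Splitting functions into dyadic level sets, we see that the series \eqref{series} converges absolutely and defines a bounded form on the product of three Lorentz spaces $L^{3,1}$. This form extends $\Lambda$. In particular, $T_3$ extends to a bounded map from $L^{3,1}\times L^{3,1}$ to $L^{3/2,\infty}$.

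Now let $\alpha_1,\alpha_2>0$. We repeat until $E_3$ is a largest set or one of the sets is null, which takes finitely many steps. Summing a geometric series gives \eqref{restricted} for $f_1\in X(E_1)$, $f_2\in X(E_2)$ and $f_3\in X(E_3')$, with a major subset $E_3'\subset E_3$. Apply this with $E_3=\{|T_3(1_{E_1},1_{E_2})|>\lambda\}$, choosing $f_3$ to cancel the phase on $E_3'$. We get $\lambda|E_3|^{1-\alpha_3}\lesssim|E_1|^{\alpha_1}|E_2|^{\alpha_2}$. This is \eqref{rwt} on the open set where $0<\alpha_1,\alpha_2<1$ and $\alpha_1+\alpha_2<3/2$.

Interpolation now gives \eqref{dualbound} for $j=3$ and simple functions. It extends to Schwartz functions by continuity on $L^{3,1}\times L^{3,1}$ and Fatou's lemma. The cases $j=1,2$ are symmetric. If no entry of $\alpha$ is negative, then two entries are positive, and \eqref{dualbound} and H\"older's inequality give the bound for $\Lambda$. This includes (ii).
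\end{proof}

\section{The estimate for the model sums}\label{sec:model}

Fix a model family of order $A$. Multipliers acting on the $j$th function will be written in the variable $u=\xi/\gamma_j$, as in \eqref{fourier}.

\subsection{Rectangles, tops and branching}

To a dyadic interval $I$ and an integer $m$ we attach the rectangle
\[
R=I_R\times\omega_R,\qquad I_R=I,\quad\omega_R=A|I|^{-1}[m,m+3).
\]
Let $\varphi_1$ be smooth and supported in $[\frac12,\frac52]$, with integer translates summing to one. Let $\varphi_2=\varphi_3$ be smooth, supported in $(0,3)$ and equal to one on $[\frac14,\frac{11}4]$. Denote by $P_{j,R}$ the operator with multiplier $\varphi_j(|I|u/A-m)$, which is supported in $\omega_R$. By \eqref{fourier}, \eqref{Hupper} and the continuity of $\Lambda_I$ on $L^2\times L^2\times L^2$,
\begin{equation}\label{rectsum}
\Lambda_I(f_1,f_2,f_3)=\sum_{R:\,I_R=I}\Lambda_I(P_{1,R}f_1,P_{2,R}f_2,P_{3,R}f_3).
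\end{equation}

Split the rectangles into $3\log_2A$ \emph{classes}, according to $m$ modulo $3$ and $\log_2|I|$ modulo $\log_2A$. Within a class, the intervals $\omega_R$ of a given length partition $\R$. Since $A\equiv1\pmod3$, each $\omega_R$ is the union of $A$ such intervals of length $3/|I_R|$, which we call its \emph{children}. Thus the frequency intervals of a class form a grid: any two are nested or disjoint. For rectangles in one class, write $R\le R'$ if $I_R\subset I_{R'}$ and $\omega_{R'}\subset\omega_R$. The rectangles below a given one have distinct spatial intervals.

Let $\bR$ be a finite subset of a class.

\begin{definition}
For $R\in\bR$, a child of $\omega_R$ is \emph{marked} if it contains $\omega_{R'}$ for some $R'\in\bR$ with $R'>R$. We call $R$ a \emph{top}, \emph{regular} or \emph{branching} according as it has no, exactly one, or several marked children. We put $\cN=\sum_{Q\text{ top}}|I_Q|$.
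\end{definition}

The tops are the maximal elements of $\bR$, so every $R\in\bR$ lies below a top.

\begin{lemma}\label{branching}
We have $\sum_{R\ \mathrm{branching}}|I_R|\le\cN$.
\end{lemma}

\begin{proof}
Fix $x$, and list in increasing order the centers of the intervals $\omega_Q$ for the tops with $x\in I_Q$. Let $R$ be branching with $x\in I_R$. Two children of $\omega_R$ contain points of the list, so some two consecutive points lie in different children of $\omega_R$. Then $\omega_R$ is the smallest grid interval containing this pair, and $R$ is determined by $\omega_R$ and $x$. Hence $\sum_{R\text{ branching}}1_{I_R}\le\sum_{Q\text{ top}}1_{I_Q}$, and we integrate.
\end{proof}

Let $R$ be regular, with marked child $\omega$. Let $\theta$ be the affine rescaling of a fixed smooth function such that $\theta=1$ on $\omega$ and $\theta$ is supported in $2\omega$. Multiplying the multiplier of $P_{j,R}$ by $\theta$ and by $1-\theta$ gives a splitting
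\[
P_{j,R}=\Pin_{j,R}+\Pout_{j,R}.
\]
The multiplier of $\Pin_{j,R}$ is supported in $2\omega$, an interval of length $6/|I_R|$. That of $\Pout_{j,R}$ vanishes outside $\omega_R\setminus\omega$.

With $L=|I_R|$, the convolution kernels of these three operators are bounded, for every $M$, by a constant times
\[
W_{L,M}(x)=\sum_{r\in\{L/A,\,L\}}r^{-1}(1+|x|/r)^{-M}.
\]
So is the kernel of the multiplier $\theta$. Taking $M=8$ and using \eqref{peetre}, we get for $p=1,2$
\begin{equation}\label{local}
\|\Pin_{j,R}f\|_{I_R,p}+\|\Pout_{j,R}f\|_{I_R,p}\lesssim\|P_{j,R}f\|_{I_R,p}\lesssim\|f\|_{I_R,p}.
\end{equation}
The second inequality holds for all rectangles. In the next two lemmas $j$ is fixed and omitted from the notation.

\subsection{A Bessel inequality}

\begin{lemma}\label{bessel}
Suppose that $\|f\|_2\le1$ and $\|P_Rf\|_{I_R,2}\le\lambda$ for all $R\in\bR$. Then
\[
\sum_{Q\ \mathrm{top}}|I_Q|\,\|P_Qf\|_{I_Q,2}^2+\sum_{R\ \mathrm{regular}}|I_R|\,\|\Pout_Rf\|_{I_R,2}^2\lesssim1+\lambda\cN^{1/2}.
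\]
\end{lemma}

\begin{proof}
Call the left side $\Sigma$. In this proof $R$ and $R'$ range over tops and regular rectangles. Let $S_R=P_R$ for a top and $S_R=\Pout_R$ otherwise. In both cases the multiplier of $S_R$ vanishes outside $\omega_R$ and on every marked child. Put
\[
g_R=\chi_{I_R}^6S_Rf,\qquad F_R=S_R^*g_R.
\]
Then $\Sigma=\langle f,\sum_RF_R\rangle$, so $\Sigma^2\le\sum_{R,R'}\langle F_R,F_{R'}\rangle$. It suffices to bound this double sum by $O(\Sigma+\lambda^2\cN)$.

\emph{Equal scales.} Only pairs with $\omega_R=\omega_{R'}$ contribute. The rectangles with a given $\omega_R=\omega$ have a common length $|I_R|=L$, and $\sum_{|I|=L}\chi_I^6\lesssim1$. Therefore
\[
\Big\|\sum_{\omega_R=\omega}F_R\Big\|_2^2\lesssim\Big\|W_{L,2}*\sum_{\omega_R=\omega}|g_R|\Big\|_2^2\lesssim\sum_{\omega_R=\omega}\int|S_Rf|^2\chi_{I_R}^6 .
\]
Summing over $\omega$ gives $O(\Sigma)$.

\emph{Different scales.} Fix $R'$ and a top $Q\ge R'$, and write $I'=I_{R'}$. Let $\bR'$ be the set of $R$ with $|I_R|<|I'|$ and $S_{R'}S_R^*\ne0$. We claim that the intervals $I_R$, $R\in\bR'$, are pairwise disjoint and disjoint from $I_Q$.

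Indeed, for $R\in\bR'$ the interval $\omega_{R'}$ lies in a child of $\omega_R$, and this child is not marked. Let $R''$ be either $Q$ or a member of $\bR'$ with $|I_{R''}|>|I_R|$. Then $\omega_{R''}$ meets $\omega_{R'}$ and is shorter than $\omega_R$, so it lies in the same child. If $I_R$ met $I_{R''}$, we would have $R''>R$, and the child would be marked. Finally, two members of $\bR'$ of the same scale have the same frequency interval, and hence disjoint spatial intervals. The claim follows.

By \eqref{peetre}, the Cauchy--Schwarz inequality and \eqref{local}, every $R$ satisfies
\begin{equation}\label{moment}
\int|F_R|\chi_{I_R}^{-2}\lesssim\int|g_R|\chi_{I_R}^{-2}=\int|S_Rf|\chi_{I_R}^4\lesssim\lambda|I_R|.
\end{equation}
Let $W=W_{|I'|,2}$ and $R\in\bR'$. Since $|I_R|\le|I'|/A$, we have $W(x-v)\lesssim W(x-z)\chi_{I_R}(v)^{-2}$ for all $x,v\in\R$ and $z\in I_R$. Averaging over $z$ and using \eqref{moment} gives
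\[
|S_{R'}F_R(x)|\lesssim\int W(x-v)|F_R(v)|\,dv\lesssim\lambda\int_{I_R}W(x-z)\,dz.
\]
Put $\epsilon(I')=(1+\dist(c(I'),I_Q^c)/|I'|)^{-1}$. By the claim,
\[
\sum_{R\in\bR'}|S_{R'}F_R(x)|\lesssim\lambda\int_{I_Q^c}W(x-z)\,dz\lesssim\lambda\Big(1+\frac{\dist(x,I_Q^c)}{|I'|}\Big)^{-1}\le\lambda\,\epsilon(I')\chi_{I'}(x)^{-1}.
\]
Integrating against $|g_{R'}|$ and using \eqref{moment} again, we find
\[
\sum_{R\in\bR'}|\langle F_R,F_{R'}\rangle|\lesssim\lambda^2\epsilon(I')|I'|.
\]
The sum of $\epsilon(I')|I'|$ over the dyadic $I'\subset I_Q$ of length $2^{-l}|I_Q|$ is $O((1+l)2^{-l}|I_Q|)$. Summing over $l\ge0$ and over the tops gives $O(\lambda^2\cN)$.
\end{proof}

\subsection{An estimate below a single top}

\begin{lemma}\label{tree}
Let $f\in L^2$ and $\sigma>0$. Suppose that for each $R\in\bR$ the interval $3I_R$ contains a point where $\mathcal Mf\le\sigma$. Then, for every top $Q$,
\[
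\sum_{R<Q,\ R\ \mathrm{regular}}|I_R|\,\|\Pout_Rf\|_{I_R,1}^2\lesssim\sigma^2|I_Q|.
\]
\end{lemma}

\begin{proof}
All sums over $R$ run over the regular rectangles below $Q$. For these, $\omega_R$ and its marked child are the grid intervals of their respective lengths that contain $\omega_Q$. Hence $\Pout_R$ depends only on $L=|I_R|$, and the multipliers for different $L$ live on disjoint sets. After modulating $f$ and the operators by a frequency in $\omega_Q$, we may assume that $0\in\omega_Q$. The kernel $k_L$ of $\Pout_R$ then satisfies $\|k_L\|_1\lesssim1$ and $\|k_L'\|_1\lesssim A/L$. Write $d_R(g)=\|k_L*g\|_{I_R,1}$.

By hypothesis, $\|f1_{3I_Q}\|_1\le3\sigma|I_Q|$. Let $f_\infty=f1_{\R\setminus3I_Q}$. The dyadic Calder\'on--Zygmund decomposition of $f1_{3I_Q}$ at height $10\sigma$ gives
\[
f=g+\sum_Jh_J+f_\infty,\qquad\|g\|_2^2\lesssim\sigma^2|I_Q|,\qquad\sum_J\|h_J\|_1\lesssim\sigma|I_Q|.
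\]
Here $h_J$ has mean zero and is supported in a dyadic interval $J$ on which the average of $|f|$ exceeds $10\sigma$. By \eqref{local} and \eqref{maxbound} we have $d_R(f)\lesssim\sigma$, and therefore
\[
d_R(f)^2\lesssim d_R(g)^2+\sigma d_R(f_\infty)+\sigma\sum_Jd_R(h_J).
\]

For the first term, Plancherel's theorem gives
\[
\sum_R|I_R|d_R(g)^2\lesssim\sum_L\|k_L*g\|_2^2\lesssim\|g\|_2^2\lesssim\sigma^2|I_Q|.
\]
For the second, \eqref{local} and \eqref{maxbound} give $d_R(f_\infty)\lesssim\sigma|I_R|/|I_Q|$, so $\sum_R|I_R|d_R(f_\infty)\lesssim\sigma|I_Q|$.

It remains to show that $\sum_R|I_R|d_R(h_J)\lesssim\|h_J\|_1$ for each $J$. A scale $L\ge|J|$ contributes at most a constant times
\[
\|k_L*h_J\|_1\lesssim\min(1,A|J|/L)\,\|h_J\|_1.
\]
Consecutive scales differ by the factor $A$, so these terms sum to $O(\|h_J\|_1)$. If $L<|J|$, then $I_R$ is disjoint from $3J$. Otherwise $3I_R\subset5J$, where $\mathcal Mf>2\sigma$. By \eqref{local}, such a scale contributes at most a constant times
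\[
\int|h_J|\sum_{|I|=L,\ I\cap3J=\emptyset}\chi_I^6\lesssim\frac L{|J|}\|h_J\|_1,
\]
and these terms also sum to $O(\|h_J\|_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{model}}

Define the open set
\[
\Omega=\bigcup_{j=1}^2\big\{\mathcal M1_{E_j}>8|E_j|/|E_3|\big\},\qquad\text{and put }E_3'=E_3\setminus\Omega.
\]
The weak type $(1,1)$ inequality, with constant $2$, gives $|\Omega|\le|E_3|/2$. Divide each $f_j$ by $|E_j|^{1/2}$, so that $\|f_j\|_2\le1$, and set
\[
\tau=|E_3|^{-1/2},\qquad\sigma=|E_1|^{1/2}/|E_3|\le\tau.
\]
Then $|f_3|\le\tau1_{\Omega^c}$, and outside $\Omega$ we have
\begin{equation}\label{good}
\mathcal Mf_1\le8\sigma,\qquad\mathcal M(|f_j|^2)\le8\tau^2\quad(j=1,2,3).
\end{equation}
We must prove that $\sum_I|\Lambda_I(f_1,f_2,f_3)|\lesssim(\log A)\,\sigma\log(2\tau/\sigma)$.

\emph{Intervals with $3I\subset\Omega$.} Let $x_I$ be a point of $\Omega^c$ nearest to $c(I)$. By \eqref{Hsize}, \eqref{maxbound} and \eqref{good},
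\[
|\Lambda_I(f_1,f_2,f_3)|\lesssim|I|\,\|f_1\|_{I,1}\|f_2\|_{I,1}\|f_3\chi_I^6\|_\infty\lesssim\sigma\tau^2|I|\,\chi_I(x_I)^2.
\]
For $x\in I$ we have $\chi_I(x_I)\approx|I|/\dist(x,\Omega^c)\le1$. Thus $\sum_I\chi_I(x_I)^21_I\lesssim1_\Omega$, and these intervals contribute $O(\sigma\tau^2|\Omega|)=O(\sigma)$.

\emph{The remaining intervals.} We use \eqref{rectsum} and restrict attention to one class, at the cost of the factor $\log A$. It suffices to consider a finite set of rectangles with $3I_R\not\subset\Omega$. For $\lambda\in2^\Z$, let $\bR=\bR_\lambda$ consist of those for which
\[
\lambda/2<\max_j\|P_{j,R}f_j\|_{I_R,2}\le\lambda.
\]
Rectangles for which the maximum is zero contribute nothing. By \eqref{local}, \eqref{maxbound} and \eqref{good}, only $\lambda\lesssim\tau$ occur. We shall show that
\begin{equation}\label{level}
\sum_{R\in\bR}|\Lambda_{I_R}(P_{1,R}f_1,P_{2,R}f_2,P_{3,R}f_3)|\lesssim\min(\lambda,\sigma).
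\end{equation}
The sum of the right side over dyadic $\lambda\lesssim\tau$ is $O(\sigma\log(2\tau/\sigma))$, so this will finish the proof.

Apply Lemma \ref{bessel} to each $f_j$ and add the results. The terms coming from the tops give $\lambda^2\cN\lesssim1+\lambda\cN^{1/2}$. Hence
\begin{equation}\label{count}
\cN\lesssim\lambda^{-2},
\end{equation}
and the right side in Lemma \ref{bessel} is $O(1)$.

Put $(q_1,q_2,q_3)=(1,2,2)$ and $(\mu_1,\mu_2,\mu_3)=(\min(\lambda,\sigma),\lambda,\lambda)$. By the definition of $\bR$, and by \eqref{local}, \eqref{maxbound} and \eqref{good},
\begin{equation}\label{sup}
\|P_{j,R}f_j\|_{I_R,q_j}\lesssim\mu_j\qquad(R\in\bR).
\end{equation}
The same holds for $\Pin_{j,R}f_j$ and $\Pout_{j,R}f_j$ when $R$ is regular. Moreover,
\begin{equation}\label{square}
\sum_{R\text{ regular}}|I_R|\,\|\Pout_{j,R}f_j\|_{I_R,q_j}^2\lesssim\mu_j^2\lambda^{-2}.
\end{equation}
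If $\mu_j=\lambda$, this is Lemma \ref{bessel}. If $j=1$ and $\mu_1=\sigma$, it follows by summing Lemma \ref{tree} over the tops and using \eqref{count}. In case (P), summing over the tops also gives
\begin{equation}\label{squarea}
\sum_{R\in\bR}|I_R|\,a_{I_R}^2\le\cN\lesssim\lambda^{-2}.
\end{equation}

By \eqref{single}, \eqref{sup} and Lemma \ref{branching}, the tops and the branching rectangles contribute $O(\cN\mu_1\mu_2\mu_3)=O(\mu_1)$ to \eqref{level}.

For a regular rectangle, split each $P_{j,R}$ into its inner and outer part. This produces eight terms. The multipliers of the three inner parts are supported in a common interval of length $6/|I_R|$. By \eqref{fourier}, every term with at least two inner parts vanishes in case (C), and the term with three inner parts vanishes in case (P).

Estimate each surviving term by \eqref{single}. The bound is $|I_R|$ times a product of four factors, namely $a_{I_R}$ and three local norms. At least two of the four are covered by \eqref{square} or \eqref{squarea}: two outer parts in case (C), and $a_{I_R}$ and one outer part in case (P). Apply the Cauchy--Schwarz inequality in $R$ to these two factors, and bound the others by \eqref{sup} or by $a_{I_R}\le1$. The result is $O(\lambda^{-2}\mu_1\mu_2\mu_3)=O(\mu_1)$. This proves \eqref{level}. \qed

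\end{document}
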